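\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vb}{\vspace{3.2mm}}
\newcommand{\darrow}{\:\to_{\rm d}\:}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\OP}{O_{\rm P}}
\newcommand{\oP}{o_{\rm P}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathcal{S}}

\title[Sharp limit theory for tests in a storage system]{Sharp limit theory for likelihood ratio tests\\ in a Poisson-sampled L\'evy-driven storage system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

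\begin{abstract}
Mandjes and Ravner proved a functional central limit theorem for the conditional log-likelihood ratio of a storage system with subordinator input, sampled at Poisson epochs. They assume stability, a stationary start and a finite third moment. We show that, from any initial workload, the theorem holds if and only if the system is stable and the second moment is finite. At every load up to and including the critical one, a functional scaling limit exists if and only if the truncated second moment of the jumps is regularly varying. The limit is a Brownian, stable or Mittag-Leffler process. In overload the statistic converges. We also find the exact decay of the type-I error probability, and extend the limit theory to the full likelihood ratio for spectrally positive input.

\vb

\noindent{\sc Keywords.} L\'evy-driven storage system $\circ$ Poisson sampling $\circ$ sequential testing $\circ$ functional limit theorems $\circ$ regular variation
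\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The input of a queue is often hidden, and all that one sees is the workload at a sequence of inspection times. These observations are dependent, and they are a nonlinear function of the input. A test statistic built from them is therefore not a random walk, and its large-sample behavior has to be derived from the queueing dynamics.

We study a storage system with L\'evy input that is inspected at the epochs of a Poisson process. For subordinator input, Mandjes and Ravner \cite{MR} introduced a conditional likelihood ratio test (CLRT). It records whether the system is empty at an inspection, and weighs this event by its probability given the previous observation. Their main result \cite[Thm.~12]{MR} is a functional central limit theorem (FCLT) for the log-likelihood ratio $\ell_n$. It assumes that the traffic intensity $\rho$ is below one, that the initial workload is stationary, and that the L\'evy measure $\nu$ has a finite third moment.

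Our aim is to replace these hypotheses by necessary and sufficient ones, and to determine what happens when they fail. The guiding observation is that $\ell_n$ is a constant multiple of the cumulative idle time, up to a martingale and a bounded term.

\vb

\noindent{\em Contributions.} All results hold for an arbitrary initial workload.
\begin{itemize}
\item[$\circ$] The FCLT for the CLRT holds if and only if $\rho<1$ and $\int y^2\nu(\diff y)<\infty$, and we give a formula for its variance. For every $\rho\leqslant1$, a functional limit exists under some scaling and linear centering if and only if $\int_{(0,x]}y^2\nu(\diff y)$ is regularly varying in $x$, and we identify the limit. For $\rho>1$ the statistic converges almost surely (Theorem~\ref{thm:main}).
\item[$\circ$] In \cite{MR} the FCLT serves to approximate the type-I error probability at threshold $x$. We prove that this probability is at most $\e^{-x}$. If $\rho\leqslant 1$ under the null hypothesis, it is asymptotic to $C^\star\e^{-x}$, with no further moment condition. The test has power one at all thresholds if and only if $\rho\leqslant1$ under the alternative (Theorem~\ref{thm:error}).
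\item[$\circ$] In \cite[Section 7]{MR} it is asked whether one can treat more general L\'evy input, and whether a test can use more of the data. Under a moment condition on the likelihood ratio, our limit theory covers the likelihood ratio of the complete sample, for spectrally positive input. The resulting test has power one at every load and is first-order optimal (Theorem~\ref{thm:full}).
\end{itemize}
The limit theorems all follow from one result on additive functionals of the sampled workload, Theorem~\ref{thm:general}.

\vb

\noindent{\em Background and related literature.} Estimation from Poisson samples of the workload was developed in \cite{RBM}, and the difficulty of working with the likelihood is discussed in \cite{Rav}. Estimators based on equidistant samples appear in \cite{NMR} and, for possibly unstable M/G/1 queues, in \cite{JK}. We know of no earlier weakening of the hypotheses of \cite[Thm.~12]{MR}.

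Several of our tools are classical. Martingale approximation through Poisson's equation goes back to \cite{GL}, and Glynn \cite{Gly} studied this equation for the M/G/1 queue. Glynn and Whitt \cite{GW} give necessary and sufficient conditions for limit theorems for regenerative processes in terms of cycle variables. That approach offers another route to the Gaussian case, whereas our conditions are stated in terms of $\nu$. Mittag-Leffler limits for occupation times are due to Darling and Kac \cite{DK}. Related converse results for occupation times and for maxima of random walks are in \cite{Kes,Bin}. We use Whitt's theorem on the centered supremum \cite{Whi} and Goldie's implicit renewal theorem \cite{Gol}. The transition law of the sampled workload is known from fluctuation theory \cite{Pis,KBM}. The optimality argument in Theorem~\ref{thm:full} is the standard one; cf.\ \cite{Lai}.

\vb

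\noindent{\em Organization.} Section~\ref{sec:model} fixes the model and collects known facts. Section~\ref{sec:general} develops the limit theory for additive functionals. It is applied to the CLRT in Section~\ref{sec:CLRT} and to the full likelihood ratio in Section~\ref{sec:full}. Section~\ref{sec:DCR} lists what remains open, and the appendix contains three longer proofs.

\section{Model, preliminaries, objectives}\label{sec:model}

This section describes the storage system, the sampling scheme and the notion of scaling limit that we use. Throughout, $C$ denotes a finite constant that may change from line to line.

\subsection{Model} The net input $X(\cdot)$ is a L\'evy process without negative jumps, whose paths are not monotone. Let $\nu$ be its L\'evy measure, let $\varphi(\alpha):=\log\E\,\e^{-\alpha X(1)}$, and let $\psi(q)$ be the largest root of $\varphi(\alpha)=q$. Put
\[
\mu:=\varphi'(0+)=-\E X(1)\in[-\infty,\infty),\qquad K(x):=\int_{(0,x]}y^2\,\nu(\diff y).
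\]
The variance of $X(1)$ is finite if and only if $K(\infty)<\infty$. With $\Gamma(t):=-\inf_{s\leqslant t}X(s)$, the workload is
\[
V(t):=V_0+X(t)+\Lambda(t),\qquad \Lambda(t):=(\Gamma(t)-V_0)^+ .
\]
Here $V_0$ is independent of $X(\cdot)$ and has an arbitrary law on $[0,\infty)$. We write $\E^v$ when $V_0=v$.

We speak of \emph{subordinator input} if $X(t)=J(t)-t$ for a nonzero driftless subordinator $J(\cdot)$. This is the model of \cite{MR}. In that case $\mu=1-\rho$ with $\rho:=\E J(1)$, and $\Lambda(t)$ is the cumulative idle time.

We need the following facts \cite[Ch.~3, 6, 8]{Kyp}. Let $\mathbf e_q$ be an independent exponential time with rate $q$.
\begin{itemize}
\item[$\circ$] The passage times $\tau_x:=\inf\{t:\Gamma(t)>x\}$ form a possibly killed subordinator with Laplace exponent $\psi$. So $\Gamma(\mathbf e_q)$ is exponential with rate $\psi(q)$. It is independent of $X(\mathbf e_q)+\Gamma(\mathbf e_q)$. If $\mu\geqslant0$, then $\Gamma(\infty)=\infty$ and $\Gamma(t)/t\to\mu$ almost surely.
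\item[$\circ$] The time $T^\star(t):=\inf\{s:\Gamma(s)=\Gamma(t)\}$ satisfies
\begin{equation}\label{eq:argmin}
\E\,\e^{-sT^\star(\mathbf e_q)}=\psi(q)/\psi(q+s),\qquad s\geqslant0.
\end{equation}
\item[$\circ$] The scale function $W^{(q)}$ vanishes on $(-\infty,0)$, is nondecreasing and continuous on $[0,\infty)$, and is locally absolutely continuous on $(0,\infty)$. Its Laplace transform is $1/(\varphi(\alpha)-q)$ for $\alpha>\psi(q)$. Write $W:=W^{(0)}$. If $\mu>0$, then $\mu W(\cdot)$ is the distribution function of the stationary workload $V$. If $\mu=0$, then $W$ is a renewal function, so that $W(y)\leqslant C(1+y)$.
\end{itemize}

\subsection{Poisson sampling} Let $0=S_0<S_1<\cdots$ be the epochs of an independent Poisson process with rate $\xi$. Put $V_n:=V(S_n)$, $\Lambda_n:=\Lambda(S_n)$, $\theta:=\psi(\xi)$, and
\[
\Delta_i:=X(S_i)-X(S_{i-1}),\quad I_i:=\sup_{S_{i-1}\leqslant s\leqslant S_i}\big(X(S_{i-1})-X(s)\big),\quad U_i:=\Delta_i+I_i .
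\]
The pairs $(I_i,U_i)$ are i.i.d., and $I_i$ is exponential with rate $\theta$ and independent of $U_i$. Moreover,
\begin{equation}\label{eq:rec}
V_i=(V_{i-1}-I_i)^++U_i,\qquad \Lambda_i-\Lambda_{i-1}=(I_i-V_{i-1})^+ .
\end{equation}
The transition kernel $\cP$ of the Markov chain $(V_n)$ has the transform \cite{KBM}
\begin{equation}\label{eq:LST}
\E^v\e^{-\alpha V_1}=\frac{\xi}{\xi-\varphi(\alpha)}\Big(\e^{-\alpha v}-\frac\alpha\theta\,\e^{-\theta v}\Big).
\end{equation}
Inverting it gives the resolvent formula of \cite{Pis},
\begin{equation}\label{eq:kernel}
\cP(v,\diff w)=\frac\xi\theta\,\e^{-\theta v}\,W^{(\xi)}(\diff w)-\xi\,W^{(\xi)}(w-v)\diff w,\qquad w\geqslant0 .
\end{equation}

\subsection{Hypothesis testing and scaling limits} We test ${\rm H}_0:\varphi=\varphi_0$ against ${\rm H}_1:\varphi=\varphi_1$, with the same law of $V_0$ under both. A subscript $k$ refers to ${\rm H}_k$. Given a statistic $\ell_n$ and a threshold $x>0$, we reject ${\rm H}_0$ at time $N_x:=\inf\{n\geqslant1:\ell_n\geqslant x\}$. The type-I error probability is $\alpha(x):=\P_0(N_x<\infty)$.

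We say that $(\ell_n)$ \emph{has a scaling limit} if there are $a_n>0$ and $\beta_n\in\mathbb R$ such that $((\ell_{\floor{nt}}-\beta_nt)/a_n)_{t\geqslant0}$ converges in distribution to a process that is not deterministic. The space is $D[0,\infty)$ with Skorohod's $M_1$ topology \cite{Whi}. This is weaker than the usual $J_1$ topology, and for continuous limits both amount to locally uniform convergence. We write ${\rm BM}(0,\sigma^2)$ for a driftless Brownian motion with variance parameter $\sigma^2$.

Suppose that $\mu\geqslant0$ and $K(\infty)=\infty$. For fixed $t>0$, the variable $X(t)$ lies in the domain of attraction of a nondegenerate law if and only if $K$ is regularly varying at infinity. This is the classical criterion \cite[Section XVII.5]{Fel}, applied to the jumps that exceed one. As the mean is finite, the index of $K$ is then $2-\gamma$ with $\gamma\in[1,2]$, and
\begin{equation}\label{eq:DA}
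\big(X(n/\xi)+b_n\big)/a_n\darrow\cS(1)
\end{equation}
for suitable $a_n=o(n)$. Here $\cS(\cdot)$ is a $\gamma$-stable L\'evy process without negative jumps, and a Brownian motion if $\gamma=2$. For $\gamma>1$ we take $b_n:=n\mu/\xi$. For $\gamma=1$ we choose $a_n$ with $n\,\nu(a_n,\infty)\to1$, and take
\[
b_n:=\frac n\xi\Big(\mu+\int_{(a_n,\infty)}y\,\nu(\diff y)\Big).
\]
We have $b_n/a_n\to\infty$ if $\mu>0$. By Karamata's theorem \cite[Prop.~1.5.9b]{BGT}, the same holds if $\gamma=1$.

\section{Limit theory for additive functionals}\label{sec:general}

In this section $\ell_n:=\sum_{i=1}^nZ_i$, where $Z_i:=f(V_{i-1},V_i)$ for a measurable function $f$. We assume that, far from the boundary, $Z_i$ is close to a function of the free increment $\Delta_i$. Precisely, there is a function $f_\infty$ with $\E f_\infty(\Delta_1)^2<\infty$ such that, with
\[
z(v):=\E^vZ_1,\qquad z_\infty:=\E f_\infty(\Delta_1),\qquad g(v):=z(v)-z_\infty,
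\]
the following two conditions hold.
\begin{itemize}
\item[(A1)] $\E^v(Z_1-f_\infty(\Delta_1))^2$ is bounded in $v$, and tends to $0$ as $v\to\infty$.
\item[(A2)] $|g|\leqslant\varepsilon$ for a bounded nonincreasing function $\varepsilon$ with $\int_0^\infty\varepsilon(v)\diff v<\infty$. If $\mu=0$, then also $\int_0^\infty v\,\varepsilon(v)\diff v<\infty$.
\end{itemize}
For $\mu\geqslant0$ define
\begin{equation}\label{eq:cF}
c:=\xi\int_{[0,\infty)}g(y)\,W(\diff y),\qquad F(v):=g(v)-\xi\int_0^\infty g(v+y)\,W(y)\diff y .
\end{equation}
By (A2) and the bounds on $W$, both integrals converge absolutely, $F$ is bounded, and $F(v)\to0$ as $v\to\infty$. For $\mu<0$ put $c:=0$. Finally, let $m:=z_\infty+c\,\mu^+/\xi$. If $\mu>0$, then $m=\E z(V)$.

\begin{theorem}\label{thm:general}
Assume {\rm (A1)} and {\rm (A2)}. Then $\ell_n/n\to m$ almost surely, and the following holds.

{\rm (a)} Let $c=0$ or $K(\infty)<\infty$. If $\mu>0$, then $(\ell_{\floor{nt}}-ntm)/\sqrt n\darrow{\rm BM}(0,\sigma^2)$, where, for stationary $V_0$,
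\begin{equation}\label{eq:sigma}
\sigma^2:=\E\big(Z_1-m+F(V_1)-F(V_0)-c\,(V_1-V_0)\big)^2<\infty .
\end{equation}
If $\mu\leqslant0$, then
\begin{equation}\label{eq:critBM}
(\ell_{\floor{nt}}-ntm)/\sqrt n\darrow B_1(t)-c\inf_{s\leqslant t}B_2(s).
\end{equation}
Here $(B_1,B_2)$ is a driftless Brownian motion with the covariance matrix of $(f_\infty(\Delta_1),\Delta_1)$, and $B_2$ is omitted if $c=0$.

{\rm (b)} Let $c\neq0$ and $K(\infty)=\infty$. Then for every $y>0$,
\begin{equation}\label{eq:spread}
\sup_{\beta\in\mathbb R}\P\big(|\ell_n-\beta|\leqslant y\sqrt n\big)\to0 .
\end{equation}
The sequence $(\ell_n)$ has a scaling limit if and only if $K$ is regularly varying. In that case, with the notation of \eqref{eq:DA} and in the $M_1$ topology,
\begin{equation}\label{eq:heavy}
\frac{\ell_{\floor{nt}}-(nz_\infty+c\,b_n)\,t}{a_n}\darrow
\begin{cases}
-c\,\cS(t)&\text{if $\mu>0$ or $\gamma=1$},\\
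-c\inf_{s\leqslant t}\cS(s)&\text{if $\mu=0$ and $\gamma>1$}.
\end{cases}
\end{equation}
\end{theorem}

The proof has three ingredients.
\begin{itemize}
\item[$\circ$] Lemma~\ref{lem:dec} solves Poisson's equation and reduces $\ell_n$ to $\Lambda_n$ plus a martingale.
\item[$\circ$] Lemma~\ref{lem:anti} shows that, under infinite variance, $\Lambda_n$ fluctuates much more than this martingale.
\item[$\circ$] Proposition~\ref{prop:conv} recovers regular variation from a scaling limit. Its proof is in the appendix.
\end{itemize}
Martingales in this section refer to the filtration generated by $V_0$ and the pairs $(I_i,U_i)$.

\begin{lemma}\label{lem:dec}
Under {\rm (A1)} and {\rm (A2)},
\begin{equation}\label{eq:dec}
\ell_n=nz_\infty+c\,\Lambda_n+M_n+\Theta_n ,
\end{equation}
where $\sup_n|\Theta_n|<\infty$ almost surely, and $M_n=\sum_{i\leqslant n}D_i$ is a martingale with uniformly bounded conditional variances. If $\mu\leqslant0$, then
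\begin{equation}\label{eq:free}
\max_{j\leqslant n}\Big|M_j-\sum_{i\leqslant j}\big(f_\infty(\Delta_i)-z_\infty\big)\Big|=\oP(\sqrt n).
\end{equation}
\end{lemma}

\begin{proof}
First let $\mu\geqslant0$. For measurable $u\geqslant0$ put $\mathscr Wu(v):=\int_0^\infty u(v+y)W(y)\diff y$. We claim that
\[
\xi\,\cP\mathscr Wu(v)+\frac\xi\theta\,\e^{-\theta v}\int_{[0,\infty)}u\diff W=\xi\,\mathscr Wu(v)+\cP u(v).
\]
For fixed $v$, each side is the integral of $u$ against a measure on $[0,\infty)$. For $u(y)=\e^{-\alpha y}$ with $\alpha>\theta$ we have $\mathscr Wu=u/\varphi(\alpha)$ and $\int u\diff W=\alpha/\varphi(\alpha)$, so that the claim reduces to \eqref{eq:LST}. The two measures thus have the same Laplace transform, and the claim follows. Applying it to $g^+$ and $g^-$ gives
\[
F(v)-\cP F(v)=g(v)-c\,\e^{-\theta v}/\theta .
\]
By \eqref{eq:rec}, $\E^v\Lambda_1=\e^{-\theta v}/\theta$. Hence the variables
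\[
D_i:=Z_i-z_\infty-c\,(\Lambda_i-\Lambda_{i-1})+F(V_i)-F(V_{i-1})
\]
are martingale differences, and \eqref{eq:dec} holds with $\Theta_n:=F(V_0)-F(V_n)$.

If $\mu<0$, take $D_i:=Z_i-z(V_{i-1})$ and $\Theta_n:=\sum_{i<n}g(V_i)$. As $V_n\geqslant X(S_n)$ grows at least linearly, $\sum_i\varepsilon(V_i)<\infty$ almost surely.

In both cases $r(v):=\E^v(D_1-f_\infty(\Delta_1)+z_\infty)^2$ is bounded and tends to $0$ as $v\to\infty$. This follows from (A1), from \eqref{eq:rec}, and from the decay of $F$ and $g$. In particular, the conditional variances are bounded. If $\mu\leqslant0$, then $V_n\to\infty$ in probability, because $V(t)\geqslant X(t)+\Gamma(t)=_{\rm d}\sup_{s\leqslant t}X(s)$. So $\sum_{i<n}\E r(V_i)=o(n)$, and Doob's inequality gives \eqref{eq:free}.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $\mu\geqslant0$ and $K(\infty)=\infty$. For every $y>0$, as $t\to\infty$,
\[
\sup_\beta\P\big(|X(t)-\beta|\leqslant y\sqrt t\big)\to0,\qquad\sup_\beta\P\big(|\Gamma(t)-\beta|\leqslant y\sqrt t\big)\to0 .
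\]
\end{lemma}

\begin{proof}
The compensated sum of the jumps of size at most $w$ has variance $tK(w)$, and is independent of the rest of $X(t)$. By the central limit theorem, the first supremum has limit superior at most $2y/\sqrt{2\pi K(w)}$. Letting $w\to\infty$ proves the first claim.

Since $\mu\geqslant0$, the L\'evy--Khintchine formula shows that $\varphi(\alpha)/\alpha^2$ is nonincreasing. Consequently,
\begin{equation}\label{eq:sqrt}
\psi(q)/\psi(q+s)\leqslant\sqrt{q/(q+s)} .
\end{equation}
Fix $\delta\in(0,1)$, and use \eqref{eq:argmin} with $q=1/t$ and $s=1/(\delta t)$. As $T^\star(\cdot)$ is nondecreasing,
\[
(1-\e^{-1})\,\P(T^\star(t)\leqslant\delta t)\leqslant\P(T^\star(\mathbf e_q)\leqslant\delta t)\leqslant\e\sqrt\delta .
\]
On the event $\{T^\star(t)>\delta t\}$ we have
\[
\Gamma(t)=-X(\delta t)+\sup_{\delta t\leqslant u\leqslant t}\big(X(\delta t)-X(u)\big),
\]
and the two terms on the right are independent. By the first claim, the second supremum in the lemma therefore has limit superior at most $5\sqrt\delta$. Now let $\delta\downarrow0$.
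\end{proof}

\begin{proposition}\label{prop:conv}
Let $\mu\geqslant0$ and $K(\infty)=\infty$. Let $a_n>0$, $\kappa_n\in\mathbb R$ and $\Gamma_n(t):=\Gamma(nt/\xi)/a_n$. Suppose that, for times outside a countable set, the finite-dimensional distributions of $\Gamma_n(t)-\kappa_nt$ converge to those of a c\`adl\`ag process $\zeta$. If $\zeta(0)=0$ and $\zeta$ is not deterministic, then $K$ is regularly varying.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The strong law follows from \eqref{eq:dec}, since $M_n/n\to0$ and, for $\mu\geqslant0$, $\Lambda_n/n\to\mu/\xi$.

Two facts transfer limit theorems from the random walk $X(S_n)$ to $\Lambda_n$. The first is
\begin{equation}\label{eq:max}
\max_{j\leqslant n}\Big|\Lambda_j-\max_{0\leqslant i\leqslant j}(-X(S_i))\Big|\leqslant V_0+\max_{i\leqslant n}I_i=\OP(\log n).
\end{equation}
The second is \cite[Thm.~13.4.2]{Whi}: if $\kappa_n\to\infty$ and $\kappa_n(x_n(t)-t)\to y(t)$ in $M_1$, with $y(0)=0$, then $\kappa_n(\sup_{s\leqslant t}x_n(s)-t)\to y(t)$ in $M_1$. We apply it, via Skorohod's representation, with
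\begin{equation}\label{eq:xn}
x_n(t)=-X(S_{\floor{nt}})/b_n,\qquad\kappa_n=b_n/a_n .
\end{equation}

{\it --~Part {\rm (a)}, $\mu>0$.} Extend $(I_i,U_i)$ to all $i\in\mathbb Z$. Loynes' construction gives a stationary solution of \eqref{eq:rec} that is a function of this i.i.d.\ sequence, and hence ergodic. Two solutions agree from the first $i$ at which $I_i$ exceeds both previous workloads. This time is finite, because $\Gamma(\infty)=\infty$. Changing $V_0$ thus changes $\ell_n$ by an eventually constant amount, and we may assume stationarity.

Put $\eta_i:=D_i-c\,(\Delta_i+\mu/\xi)$. These are stationary, ergodic, square-integrable martingale differences. Since $V_n=V_0+X(S_n)+\Lambda_n$, the variable $\eta_1$ is the one that is squared in \eqref{eq:sigma}, and
\[
\ell_n-nm=\sum_{i\leqslant n}\eta_i+c\,(V_n-V_0)+\Theta_n .
\]
By \cite[Thm.~18.3]{Bil}, the sum satisfies the FCLT with variance $\sigma^2$. It remains to show that $\max_{i\leqslant n}V_i=\oP(\sqrt n)$ if $c\neq0$, in which case $K(\infty)<\infty$. Use Donsker's theorem, \eqref{eq:max} and \eqref{eq:xn}, with $a_n=\sqrt n$ and $b_n=n\mu/\xi$. They show that $(-X(S_{\floor{nt}})-b_nt)/\sqrt n$ and $(\Lambda_{\floor{nt}}-b_nt)/\sqrt n$ converge jointly to the same continuous process. Their difference is $(V_{\floor{nt}}-V_0)/\sqrt n$, which therefore vanishes locally uniformly.

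{\it --~Part {\rm (a)}, $\mu\leqslant0$.} Here $m=z_\infty$. If $c=0$, combine \eqref{eq:dec} and \eqref{eq:free} with Donsker's theorem. If $c\neq0$, then $\mu=0$ and $\Delta_1$ is centered with finite variance. We then use the bivariate Donsker theorem, \eqref{eq:max}, and the continuity of the supremum map.

{\it --~Part {\rm (b)}.} As $c\neq0$, we have $\mu\geqslant0$. Lemma~\ref{lem:dec} and Doob's inequality give
\begin{equation}\label{eq:red}
\max_{j\leqslant n}|\ell_j-jz_\infty-c\,\Lambda_j|=\OP(\sqrt n).
\end{equation}
By subadditivity, both $\E[\Gamma(u+s)-\Gamma(u)]$ and $\E|X(u+s)-X(u)|$ are at most $C(1+s)$. The sampling is independent of $X(\cdot)$, and $\E|S_n-n/\xi|=O(\sqrt n)$. Hence
\begin{equation}\label{eq:detime}
\Lambda_n=\Gamma(n/\xi)+\OP(\sqrt n),\qquad X(S_n)=X(n/\xi)+\OP(\sqrt n).
\end{equation}
Together with Lemma~\ref{lem:anti}, this proves \eqref{eq:spread}.

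Suppose that $(\ell_n)$ has a scaling limit, with constants $a_n$ and $\beta_n$. Convergence in $M_1$ implies convergence of the finite-dimensional distributions off a countable set of times, and the limit vanishes at $0$. By \eqref{eq:spread}, $a_n/\sqrt n\to\infty$. So the errors in \eqref{eq:red} and \eqref{eq:detime} are negligible, and Proposition~\ref{prop:conv} applies with $\kappa_n=(\beta_n-nz_\infty)/(ca_n)$. Thus $K$ is regularly varying.

Conversely, assume \eqref{eq:DA}. Lemma~\ref{lem:anti} gives $a_n/\sqrt n\to\infty$. By \eqref{eq:detime} and Skorohod's functional limit theorem for random walks \cite[Section 4.5]{Whi},
\[
\big(X(S_{\floor{nt}})+b_nt\big)/a_n\darrow\cS(t)\quad\text{in }J_1 .
\]
If $\mu>0$ or $\gamma=1$, then $b_n/a_n\to\infty$. Now \eqref{eq:max} and \eqref{eq:xn} yield $(\Lambda_{\floor{nt}}-b_nt)/a_n\darrow-\cS(t)$ in $M_1$. Otherwise $b_n=0$, and the continuity of the supremum map yields $\Lambda_{\floor{nt}}/a_n\darrow-\inf_{s\leqslant t}\cS(s)$. In both cases \eqref{eq:red} gives \eqref{eq:heavy}.
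\end{proof}

\begin{remark}
The process $-\inf_{s\leqslant t}\cS(s)$ is the inverse of a stable subordinator of index $1/\gamma$, that is, a Mittag-Leffler process. When the limit is $-c\,\cS$ with $\gamma<2$, the $M_1$ topology cannot be replaced by $J_1$. Indeed, that limit has jumps, whereas $\max_{i\leqslant n}|Z_i|=\OP(\sqrt n)=\oP(a_n)$.\hfill$\Diamond$
\end{remark}

\section{Approach I: conditional likelihood ratio test}\label{sec:CLRT}

In this section both hypotheses have subordinator input. Then $\theta_k=\psi_k(\xi)>\xi$, and we assume, as in \cite{MR}, that $\theta_0\neq\theta_1$. Letting $\alpha\to\infty$ in \eqref{eq:LST} gives
\[
\P_k(V_i=0\,|\,V_{i-1}=v)=h_k(v):=\frac{\xi}{\theta_k}\,\e^{-\theta_kv}.
\]
With $Y_i:=\mathbf 1(V_i=0)$, the CLRT statistic is $\ell_n=\sum_{i\leqslant n}Z_i$, where
\[
Z_i:=Y_i\log\frac{h_1(V_{i-1})}{h_0(V_{i-1})}+(1-Y_i)\log\frac{1-h_1(V_{i-1})}{1-h_0(V_{i-1})} .
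\]
Fix $0<a<\min\{\theta_0,\theta_1\}$. The function $\log(h_1/h_0)$ is affine, and $|\log(1-h_j(v))|\leqslant C\e^{-\theta_jv}$. Therefore
\begin{equation}\label{eq:local}
\E_k^v\big[|Z_1|+Z_1^2\big]\leqslant C\e^{-av},\qquad k=0,1 .
\end{equation}
So (A1) and (A2) hold with $f_\infty=0$, for every input.

Let $c_k$ and $m_k$ be the constants of Section~\ref{sec:general} under ${\rm H}_k$. Up to its sign, $z(v)$ is a Kullback--Leibler divergence between Bernoulli laws with the distinct parameters $h_0(v)$ and $h_1(v)$. It is strictly negative under ${\rm H}_0$ and strictly positive under ${\rm H}_1$. Thus $c_0<0$ if $\rho_0\leqslant1$, and $c_1>0$ if $\rho_1\leqslant1$.

\subsection{Large sample asymptotics} The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let ${\rm H}_k$ be true, with $k\in\{0,1\}$, and let $V_0$ have any law.

{\rm (i)} There exist $\beta_n\in\mathbb R$ and $\sigma_k>0$ such that
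\[
\big((\ell_{\floor{nt}}-\beta_nt)/\sqrt n\,\big)_{t\geqslant0}\darrow{\rm BM}(0,\sigma_k^2)
\]
if and only if $\rho_k<1$ and $\int y^2\nu_k(\diff y)<\infty$. In that case one can take $\beta_n=nm_k$, and $\sigma_k^2$ is given by \eqref{eq:sigma}.

{\rm (ii)} Let $\rho_k\leqslant1$. Then $(\ell_n)$ has a scaling limit if and only if $x\mapsto\int_{(0,x]}y^2\nu_k(\diff y)$ is regularly varying. If the second moment is finite, the limit is that of {\rm (i)} for $\rho_k<1$, and that of \eqref{eq:critBM} with $m=0$ and $B_1=0$ for $\rho_k=1$. If the second moment is infinite, the limit is that of \eqref{eq:heavy} with $z_\infty=0$.

{\rm (iii)} If $\rho_k>1$, then $\ell_n$ converges almost surely to a finite limit.
\end{theorem}

\begin{proof}
If $\rho_k>1$, then $V_n$ grows at least linearly. By \eqref{eq:local}, the conditional expectations of the $|Z_i|$ given the past have a finite sum. Hence $\sum_i|Z_i|<\infty$ almost surely, which is (iii).

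Let $\rho_k<1$, with a finite second moment. Theorem~\ref{thm:general}(a) gives the FCLT, and we check that $\sigma_k>0$. The stationary workload is zero with probability $1-\rho_k>0$. On that event $V_1=U_1$, which has unbounded support, while $Z_1$ takes only two values. As $F$ is bounded and $c_k\neq0$, the variable that is squared in \eqref{eq:sigma} is unbounded. So $\sigma_k>0$.

In all other cases the FCLT fails. For $\rho_k>1$ this follows from (iii). For $\rho_k\leqslant1$ and an infinite second moment it follows from \eqref{eq:spread}. For $\rho_k=1$ and a finite second moment, \eqref{eq:critBM} shows that $\ell_n/\sqrt n$ converges to a nonzero multiple of the modulus of a normal variable. No shift of this law is normal. This proves (i).

If the second moment is finite, then the truncated second moment is slowly varying, and the limits just found are not deterministic. If it is infinite, Theorem~\ref{thm:general}(b) applies because $c_k\neq0$. This proves (ii).
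\end{proof}

\subsection{Error probability and power} The type-I error probability turns out to be insensitive to the moments that govern the FCLT.

\begin{theorem}\label{thm:error}
{\rm (i)} For all $x>0$ we have $\alpha(x)\leqslant\e^{-x}$. If $\rho_0\leqslant1$, then $\e^x\alpha(x)\to C^\star$ as $x\to\infty$, where $C^\star\in(0,1]$ does not depend on the law of $V_0$.

{\rm (ii)} If $\rho_1\leqslant1$, then $\P_1(N_x<\infty)=1$ for all $x$. If $\rho_1>1$, then $\P_1(N_x<\infty)\to0$ as $x\to\infty$.
\end{theorem}

\begin{proof}
Put $L_n:=\e^{\ell_n}$. Since $\E_0^v\e^{Z_1}=h_1(v)+(1-h_1(v))=1$, the sequence $L_n$ is a mean-one martingale under $\P_0$. The maximal inequality gives $\alpha(x)\leqslant\e^{-x}$. The limit in (i) is proved in the appendix.

If $\rho_1<1$, then $\ell_n/n\to m_1>0$. If $\rho_1=1$, then $\ell_n\to\infty$ in probability. For a finite second moment this follows from \eqref{eq:critBM}. Otherwise it follows from \eqref{eq:spread}, \eqref{eq:red} and $c_1\Lambda_n\geqslant0$. So $\sup_n\ell_n=\infty$ almost surely whenever $\rho_1\leqslant1$. If $\rho_1>1$, then $\sup_n\ell_n<\infty$ by Theorem~\ref{thm:main}(iii).
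\end{proof}

\begin{remark}
The Brownian approximation $\exp(-2|m_0|x/\sigma_0^2)$ of \cite[Section 5.3]{MR} has the correct decay rate only if $\sigma_0^2=2|m_0|$. Since $\E_0L_n=1$, the coefficients $\gamma_n$ that are estimated by simulation in \cite[Section 5.4]{MR} all equal $1$. Finally, the power-one property is stated in \cite[Section 5.1]{MR} without a restriction on the load. By (ii), it requires $\rho_1\leqslant1$, which matters when the test is used to detect instability.\hfill$\Diamond$
\end{remark}

\section{Approach II: full likelihood ratio test}\label{sec:full}

The CLRT fails in overload because it only learns from visits to zero. We now use the whole sample, and allow any two distinct net input processes as in Section~\ref{sec:model}. In particular, they may have a Gaussian part or paths of unbounded variation.

Let $G_k:=\cP_k(0,\cdot)$ be the law of $U_1$ under ${\rm H}_k$, and assume that $G_0$ and $G_1$ are equivalent. By \eqref{eq:rec}, the laws $\cP_0(v,\cdot)$ and $\cP_1(v,\cdot)$ are then equivalent for every $v$. The log-likelihood ratio of $V_1,\ldots,V_n$ is $\ell_n=\sum_{i\leqslant n}f(V_{i-1},V_i)$, where
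\[
f(v,w):=\log\frac{\diff\cP_1(v,\cdot)}{\diff\cP_0(v,\cdot)}(w).
\]
By \eqref{eq:kernel}, $f$ is explicit in terms of the two scale functions: it is the logarithm of a ratio of densities for $w>0$, and of a ratio of atoms for $w=0$. Let $f_\infty$ be the logarithm of the likelihood ratio of $\Delta_1$. The moment condition that we need is
\begin{equation}\label{eq:logmom}
\E_k\Big|\log\frac{\diff G_1}{\diff G_0}(U_1)\Big|^p<\infty,\qquad p:=\begin{cases}2&\text{if }\mu_k\neq0,\\3&\text{if }\mu_k=0.\end{cases}
\end{equation}
For $\mu_k\neq0$ it just says that $Z_1$ has a finite variance when the system starts empty. It holds, for example, for two M/M/1 queues and for two Brownian inputs, where $\log(\diff G_1/\diff G_0)$ is affine on $(0,\infty)$ and $U_1$ has an exponential tail.

\begin{proposition}\label{prop:full}
If \eqref{eq:logmom} holds, then {\rm (A1)} and {\rm (A2)} hold under ${\rm H}_k$.
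\end{proposition}

The proof is in the appendix.

\begin{theorem}\label{thm:full}
If \eqref{eq:logmom} holds, then the full log-likelihood ratio satisfies all conclusions of Theorem~\ref{thm:general} under ${\rm H}_k$. Moreover, $\alpha(x)\leqslant\e^{-x}$.

If \eqref{eq:logmom} holds for $k=1$, then, at every load, $m_1>0$, the test has power one, and $N_x/x\to1/m_1$ almost surely under $\P_1$. No test is asymptotically faster: if $N'_x$ are stopping times of $(V_n)$ with $\P_0(N'_x<\infty)\leqslant\e^{-x}$, then for every $\delta\in(0,1)$,
\[
\P_1\big(N'_x\leqslant(1-\delta)\,x/m_1\big)\to0\qquad\text{as }x\to\infty .
\]
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:full}, and the second from the martingale property of $\e^{\ell_n}$ under $\P_0$.

Under ${\rm H}_1$, both $z(v)$ and $z_\infty$ are Kullback--Leibler divergences, and hence nonnegative. The law of $\Delta_1$ determines $\varphi$, because $\E\,\e^{-\alpha\Delta_1}=\xi/(\xi-\varphi(\alpha))$ for $0\leqslant\alpha<\theta$. So $z_\infty>0$. If $\mu_1\leqslant0$, then $m_1=z_\infty$. If $\mu_1>0$, then $m_1=\E_1z(V)>0$, since $z(v)\to z_\infty$ and $V$ has unbounded support. The strong law $\ell_n/n\to m_1$ now gives the claims on $N_x$.

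Finally, let $n=\floor{(1-\delta)x/m_1}$. A change of measure gives
\[
\P_1(N'_x\leqslant n)\leqslant\e^{(1-\delta/2)x}\,\P_0(N'_x\leqslant n)+\P_1\big(\ell_n>(1-\delta/2)x\big),
\]
and both terms tend to $0$.
\end{proof}

\section{Discussion and concluding remarks}\label{sec:DCR}

For the CLRT, the conditions of Theorem~\ref{thm:main} are necessary and sufficient, for all subordinator inputs, loads and initial workloads. For the full likelihood ratio we have assumed \eqref{eq:logmom}. We do not claim that this condition is necessary, and the third moment at critical load may be an artifact of the proof. For that statistic we have also not characterized when $c=0$. By Theorem~\ref{thm:general}, this is the only way in which a Gaussian limit on the scale $\sqrt n$ can survive an infinite input variance under \eqref{eq:logmom}.

The constant $C^\star$ is given by the expectation \eqref{eq:Cstar} below, not in closed form. Composite hypotheses and equidistant sampling are not treated here. Neither is input with negative jumps. In that case \eqref{eq:rec} remains valid, but $I_i$ is no longer exponential, and our solution of Poisson's equation does not apply.

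\section{Appendix: Proofs for Sections \ref{sec:general}--\ref{sec:full}}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Let $\mathscr T$ be the set of positive times outside the exceptional set. By right-continuity, there is a $t_0\in\mathscr T$ such that $\zeta(t_0)$ is nondegenerate. As $\Gamma_n\geqslant0$, the sequence $\kappa_n$ is bounded below. We first work along a subsequence on which $\kappa_n\to\kappa\in(-\infty,\infty]$.

{\it --~The case $\kappa=\infty$.} Put $u:=nt_0/\xi$ and $\hat V_n:=(X(u)+\Gamma(u))/a_n$. Let $\Gamma_n'$ be the copy of $\Gamma_n$ that is built from $X(u+\cdot)-X(u)$. For $s$ with $s,t_0+s\in\mathscr T$,
\[
\Gamma_n(t_0+s)-\Gamma_n(t_0)=\big(\Gamma'_n(s)-\hat V_n\big)^+ .
\]
The left side is $\kappa_ns+\OP(1)$, and so it is positive with probability tending to one. On that event,
\[
\hat V_n=\big(\Gamma_n'(s)-\kappa_ns\big)-\big(\Gamma_n(t_0+s)-\Gamma_n(t_0)-\kappa_ns\big).
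\]
Hence, for $\delta>0$,
\[
\limsup_n\P(\hat V_n>2\delta)\leqslant\P(|\zeta(s)|\geqslant\delta)+\P(|\zeta(t_0+s)-\zeta(t_0)|\geqslant\delta).
\]
Letting $s\downarrow0$ shows that $\hat V_n\to0$ in probability. Therefore
\begin{equation}\label{eq:Xlim}
-X(nt_0/\xi)/a_n-\kappa_nt_0\darrow\zeta(t_0).
\end{equation}
So $\zeta(t_0)$ is a nondegenerate infinitely divisible variable whose L\'evy measure is carried by $(-\infty,0)$. Such a variable is unbounded below \cite[Thm.~24.7]{Sat}.

{\it --~The case $\kappa<\infty$.} Now $\Gamma_n(t)\darrow\zeta(t)+\kappa t\geqslant0$ for $t\in\mathscr T$. The inverse of $\Gamma_n$ is the subordinator $\tau^n_x:=\xi\tau_{a_nx}/n$, with Laplace exponent $\psi_n(q):=a_n\psi(q\xi/n)$. So $\Gamma_n(\mathbf e_q)$ is exponential with rate $\psi_n(q)$. It converges in distribution to $\zeta(\mathbf e_q)+\kappa\,\mathbf e_q$, which is finite and not almost surely zero. Hence $\psi_n(q)\to\psi^\star(q)\in(0,\infty)$ for every $q>0$, and the law of $\zeta$ and the value of $\kappa$ determine $\psi^\star$.

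The limit $\psi^\star$ is the exponent of a possibly killed subordinator $\tau^\star$. This is not a pure drift, since otherwise $\zeta(t_0)$ would be degenerate. So for every $x>0$,
\[
\P\big(\zeta(t_0)+\kappa t_0\leqslant x\big)\geqslant\liminf_n\P(\tau_x^n>t_0)\geqslant\P(\tau^\star_x>t_0)>0 .
\]
The essential infimum of $\zeta(t_0)$ is therefore $-\kappa t_0$.

{\it --~Conclusion.} In both cases the law of $\zeta(t_0)$ determines $\kappa$. Hence $\kappa_n\to\kappa$ along the full sequence. If $\kappa=\infty$, then \eqref{eq:Xlim} puts $X(t_0/\xi)$ in a domain of attraction, and $K$ is regularly varying.

If $\kappa<\infty$, then $a_n\psi(q\xi/n)\to\psi^\star(q)$ for all $q>0$. Since $\psi$ is monotone, it is regularly varying at $0$, and $\psi^\star$ is a multiple of a power \cite[Section VIII.8]{Fel}. The index is at least $1/2$ by \eqref{eq:sqrt}. It is less than $1$, because $\psi^\star$ is concave and not linear. So $\varphi$ is regularly varying at $0$ with an index $\gamma\in(1,2]$. Two applications of the monotone density theorem show that $\varphi''$ is regularly varying at $0$ with index $\gamma-2$. Now $\varphi''(\alpha)$ is a constant plus $\int\e^{-\alpha y}K(\diff y)$, and $K(\infty)=\infty$. Karamata's Tauberian theorem \cite[Section 1.7]{BGT} shows that $K$ is regularly varying.
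\end{proof}

\begin{proof}[Proof of the limit in Theorem~\ref{thm:error}{\rm (i)}]
Let $\rho_0\leqslant1$ and $R:=\inf\{n\geqslant1:V_n=0\}$. Under $\P_0$ we have $I_i\geqslant V_{i-1}$ infinitely often, and each time $V_i=U_i$ is zero with probability $\xi/\theta_0$. So $\P_0(R<\infty)=1$.

Let $\tilde\P$ be the law of the Markov chain with kernel $\tilde\cP(v,\diff w):=\e^{f(v,w)}\cP_0(v,\diff w)$, where $f$ is the increment function of the CLRT. On $\sigma(V_0,\ldots,V_n)$ it has density $L_n$ with respect to $\P_0$. From $v$, this chain jumps to zero with probability $h_1(v)$.

{\it --~The cycle under $\tilde\P$.} Put $u(v):=\e^{-av}$, with $a$ as in \eqref{eq:local}. As $0<\varphi_0(a)<\xi$, \eqref{eq:LST} gives
\[
\cP_0u(v)/u(v)\to\xi/(\xi-\varphi_0(a))>1\qquad\text{as }v\to\infty .
\]
The total variation distance between $\tilde\cP(v,\cdot)$ and $\cP_0(v,\cdot)$ is $|h_1(v)-h_0(v)|=o(u(v))$. Since $h_1$ is bounded away from zero on compact sets, there is a $\delta>0$ with $\tilde\cP u-u\geqslant\delta u-Ch_1$ everywhere. Summing along the chain up to time $\min\{R,n\}$ and letting $n\to\infty$, we obtain
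\[
\delta\,\tilde\E\sum_{i<R}u(V_i)\leqslant1+C\,\tilde\E\sum_{i<R}h_1(V_i)=1+C\,\tilde\P(R<\infty)<\infty .
\]
Given $V_0=v$, the law of $Z_1$ under $\tilde\P$ is the same as under $\P_1$. So \eqref{eq:local} yields $\tilde\E\sum_{i\leqslant R}|Z_i|<\infty$, and in particular $\sup_{n\leqslant R}\ell_n<\infty$ almost surely under $\tilde\P$. For every $y$,
\[
\tilde\P(R>n,\,\ell_n\leqslant y)\leqslant\e^y\,\P_0(R>n)\to0 .
\]
It follows that $\tilde\P(R<\infty)=1$. Thus $\E_0L_R=1$ and $\E_0[L_R\log^+L_R]=\tilde\E\,\ell_R^+<\infty$. By Doob's $L\log L$ inequality, $Q:=\max_{0\leqslant n<R}L_n$ has a finite mean under $\P_0$.

{\it --~Empty start.} Let $V_0=0$, and let $L'$ be an independent copy of $\sup_{n\geqslant0}L_n$. The strong Markov property at $R$ gives $L'=_{\rm d}\max\{Q,L_RL'\}$. On the event $\{R=2\}$, which has positive probability, $\ell_R$ is a constant plus $(\theta_0-\theta_1)U_1$, with $U_1>0$. By \eqref{eq:kernel}, $U_1$ has no atoms in $(0,\infty)$. So $\ell_R$ is non-arithmetic.

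We apply \cite[Thm.~5.2]{Gol}. It states the following for positive variables $M$ and $Q$ with $\E M=1$, $\E[M\log^+M]<\infty$, $\E Q<\infty$ and $\log M$ non-arithmetic. If $L'$ is independent of $(M,Q)$ and $L'=_{\rm d}\max\{Q,ML'\}$, then $y\,\P(L'>y)$ converges to the positive constant $\E(Q-ML')^+/\E[M\log M]$. Take $M=L_R$, and write $\alpha^\circ(x)$ for the error probability from an empty start. We find
\begin{equation}\label{eq:Cstar}
\e^x\alpha^\circ(x)\to C^\star:=\frac{\E_0^0\,(Q-L_RL')^+}{\E_0^0\,[L_R\,\ell_R]}>0 .
\end{equation}

{\it --~General start.} By the strong Markov property and a change of measure,
\[
\e^x\alpha(x)=\e^x\,\P_0(N_x\leqslant R)+\tilde\E\big[\e^{x-\ell_R}\,\alpha^\circ(x-\ell_R);\,N_x>R\big].
\]
The first term is at most $\tilde\P(N_x\leqslant R)$, which tends to $0$. The integrand in the second term is at most $1$ and tends to $C^\star$. Bounded convergence completes the proof.
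\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Interchanging the hypotheses changes the sign of $f$, so we may take $k=1$. The likelihood ratio of the pair $(I_1,U_1)$ is
\[
\lambda:=\frac{\theta_1}{\theta_0}\,\e^{(\theta_0-\theta_1)I_1}\,\frac{\diff G_1}{\diff G_0}(U_1),
\]
and $\E_1|\log\lambda|^p<\infty$ by \eqref{eq:logmom}. For $v\in[0,\infty]$ put $\Delta^v:=U_1-\min\{I_1,v\}$, and let $\lambda_v:=\E_0[\lambda\,|\,\Delta^v]$ be the likelihood ratio of $\Delta^v$. If $V_0=v$, then $V_1=v+\Delta^v$ and $Z_1=\log\lambda_v$. Also, $f_\infty(\Delta_1)=\log\lambda_\infty$.

{\it --~A uniform tail bound.} We have $\E_1[1/\lambda_v]=\E_1[\lambda_v/\lambda]=1$. By Markov's inequality, for all $v\in[0,\infty]$ and $x>0$,
\begin{equation}\label{eq:tail}
\P_1(|\log\lambda_v|>x)\leqslant\chi(x):=2\e^{-x/2}+\P_1(\log\lambda>x/2).
\end{equation}
Note that $\int_0^\infty x^{p-1}\chi(x)\diff x<\infty$. In particular, the variables $(\log\lambda_v)^2$ are uniformly integrable.

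{\it --~Comparison with $v=\infty$.} Put $\theta_*:=\min\{\theta_0,\theta_1\}$ and $\delta:=\e^{-\theta_*v}$, and let $v$ be so large that $\delta\leqslant1/4$. Let $\pi_j^v$ and $\pi_j^\infty$ be the densities of $\Delta^v$ and $\Delta^\infty$ under ${\rm H}_j$, with respect to a measure that dominates all four laws. Since $\Delta^v=\Delta^\infty$ on $\{I_1\leqslant v\}$, we have $\|\pi_j^v-\pi_j^\infty\|_1\leqslant2\delta$. The sets $\mathscr B_j:=\{|\pi_j^v-\pi_j^\infty|>\sqrt\delta\,\pi_j^\infty\}$ therefore satisfy $\P_j(\Delta^\infty\in\mathscr B_j)\leqslant2\sqrt\delta$. Consequently,
\[
\P_1(\Delta^\infty\in\mathscr B_0)\leqslant\delta^{-1/4}\,\P_0(\Delta^\infty\in\mathscr B_0)+\P_1(\lambda_\infty>\delta^{-1/4})\leqslant2\delta^{1/4}+\chi(\theta_*v/4).
\]
So the event $\mathscr B:=\{I_1>v\}\cup\{\Delta^\infty\in\mathscr B_0\cup\mathscr B_1\}$ satisfies
\[
\P_1(\mathscr B)\leqslant b(v):=5\e^{-\theta_*v/4}+\chi(\theta_*v/4).
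\]
Outside $\mathscr B$ we have $|\log\lambda_v-\log\lambda_\infty|\leqslant4\sqrt\delta$. Thus $\log\lambda_v\to\log\lambda_\infty$ in probability, and uniform integrability gives (A1).

On $\mathscr B$ we bound each logarithm by $v$ plus its excess over $v$, and use \eqref{eq:tail}. Since $b$ is nonincreasing, this gives
\[
|g(v)|\leqslant4\sqrt\delta+2v\,b(v)+2\int_v^\infty\chi(x)\diff x\leqslant4\e^{-\theta_*v/2}+4\int_{v/2}^\infty b(x)\diff x+2\int_v^\infty\chi(x)\diff x .
\]
The right side is nonincreasing in $v$, and by Fubini's theorem it is integrable against $v^{p-2}\diff v$. For the remaining, bounded range of $v$, the function $g$ is bounded by \eqref{eq:tail}. This proves (A2).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{Bin} N.~H. Bingham. Maxima of sums of random variables and suprema of stable processes. \emph{Z. Wahrsch. Verw. Gebiete} 26 (1973), 273--296.

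\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{DK} D.~A. Darling and M.~Kac. On occupation times for Markoff processes. \emph{Trans. Amer. Math. Soc.} 84 (1957), 444--458.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{Gly} P.~W. Glynn. Poisson's equation for the recurrent M/G/1 queue. \emph{Adv. Appl. Probab.} 26 (1994), 1044--1062.

\bibitem{GW} P.~W. Glynn and W.~Whitt. Necessary conditions in limit theorems for cumulative processes. \emph{Stochastic Process. Appl.} 98 (2002), 199--209.

\bibitem{Gol} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{GL} M.~I. Gordin and B.~A. Lif\v{s}ic. The central limit theorem for stationary Markov processes. \emph{Dokl. Akad. Nauk SSSR} 239 (1978), 766--767.

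\bibitem{JK} R.~Jacobovic and B.~Kobzantsev. Nonparametric inference from possibly unstable M/G/1 workload observations. arXiv:2607.08472 (2026).

\bibitem{KBM} O.~Kella, O.~Boxma and M.~Mandjes. A L\'evy process reflected at a Poisson age process. \emph{J. Appl. Probab.} 43 (2006), 221--230.

\bibitem{Kes} H.~Kesten. Occupation times for Markov and semi-Markov chains. \emph{Trans. Amer. Math. Soc.} 103 (1962), 82--112.

\bibitem{Kyp} A.~E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.

\bibitem{Lai} T.~L. Lai. Asymptotic optimality of invariant sequential probability ratio tests. \emph{Ann. Statist.} 9 (1981), 318--333.

\bibitem{MR} M.~Mandjes and L.~Ravner. Hypothesis testing for a L\'evy-driven storage system by Poisson sampling. \emph{Stochastic Process. Appl.} 133 (2021), 41--73. Numbering as in arXiv:1912.02891.

\bibitem{NMR} D.~Nieman, M.~Mandjes and L.~Ravner. Input estimation from discrete workload observations in a L\'evy-driven storage system. arXiv:2205.09980 (2022).

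\bibitem{Pis} M.~R. Pistorius. On exit and ergodicity of the spectrally one-sided L\'evy process reflected at its infimum. \emph{J. Theoret. Probab.} 17 (2004), 183--220.

\bibitem{Rav} L.~Ravner. Queue input estimation from discrete workload observations. arXiv:2202.10750 (2022).

\bibitem{RBM} L.~Ravner, O.~Boxma and M.~Mandjes. Estimating the input of a L\'evy-driven queue by Poisson sampling of the workload process. \emph{Bernoulli} 25 (2019), 3734--3761.

\bibitem{Sat} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Whi} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.

\end{thebibliography}

\end{document}
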